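\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\vt}{\mathbin{\bar{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{\Large\textbf{Compact actions and the Haagerup property:\\
a proof by orthogonality}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a countable subgroup of a compact group which acts continuously on a finite von Neumann algebra $M$, preserving a trace. Jolissaint showed that if $M$ and $\Gamma$ have the Haagerup property, then so does $M\rtimes\Gamma$. We give a short proof in which completely positive maps are neither averaged nor extended to a crossed product. We embed $M\rtimes\Gamma$ into a tensor product $(M\vt L(\Gamma))\vt Q$ as a subalgebra orthogonal to $Q$, and we conclude by Bessel's inequality.
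\end{abstract}

\section{Introduction}

The Haagerup property passes to tensor products of finite von Neumann algebras, but it can be lost in a crossed product: $L^\infty(\mathbb T^2)$ and $SL(2,\mathbb Z)$ have it, whereas $L^\infty(\mathbb T^2)\rtimes SL(2,\mathbb Z)$ does not \cite{ccjjv,choda}. The main result of \cite{jol07} (Theorems 1.1 and 3.1 there) says that this cannot happen when the action comes from a compact group:

\begin{thm}[Jolissaint]
Let $G$ be a compact group with a continuous, trace-preserving action $\alpha$ on a finite von Neumann algebra $M$, and let $\Gamma$ be a countable subgroup of $G$. If $M$ and $\Gamma$ have the Haagerup property, then so does $M\rtimes_\alpha\Gamma$.
\end{thm}

It is enough that $\Gamma$ preserve the trace, since $G$ may be replaced by the closure of $\Gamma$.

The proof in \cite{jol07} has two stages. First, the approximating maps of $M$ are averaged over $G$ to make them equivariant, and one shows that the averages are still $L^2$-compact and still converge to the identity. Next, following Choda, these averages and the positive definite multipliers of $\Gamma$ are separately extended to the crossed product, and then composed. Fima, Mukherjee and Patri followed the same scheme to treat state-preserving actions \cite[Proposition 6.18]{fmp}.

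\medskip
We replace both stages by one embedding,
$$
M\rtimes\Gamma\ \hookrightarrow\ \bigl(M\vt L(\Gamma)\bigr)\vt\bigl(L^\infty(G)\rtimes\Gamma\bigr),
$$
whose range is orthogonal to the second factor. The first factor has the Haagerup property, and we compress its approximating maps to $M\rtimes\Gamma$. Complete positivity and convergence are then automatic, and compactness is Bessel's inequality. No equivariant approximation is needed, and no approximation property of the second factor is used.

Both ingredients have antecedents. The embedding is a form of Fell's absorption principle, applied to $G$ and to $\Gamma$ at once. The compression step, Lemma 3.3, is a special case of a result of Berendschot and Vaes \cite[Proposition 5.7]{bv}, according to which the Haagerup property is inherited under measure equivalence embeddings. We do not use their result, because the orthogonal case has a direct proof of a few lines. Embeddings orthogonal to a tensor factor also appear in the work of Ishan and Wu on von Neumann orbit equivalence \cite[Theorem 3.1]{iw}. What is new here, as far as we know, is the observation that Theorem 1.1 reduces to this elementary case.

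\medskip
Section 2 fixes notation and recalls textbook facts. Theorem 1.1 is proved in Section 3, and Section 4 applies it to the examples of \cite{jol07}.

\section{Preliminaries}

\subsection{Traces and the Haagerup property}

As in \cite{jol07}, von Neumann algebras have separable preduals, and a \emph{trace} is a faithful normal tracial state. All traces are denoted by $\tau$, and tensor products carry the product trace. We view $M$ as a dense subspace of $L^2(M)$, with $\langle x,y\rangle=\tau(y^*x)$. The group $\Aut(M,\tau)$ of trace-preserving automorphisms is Polish for the topology of pointwise $\|\cdot\|_2$-convergence, and continuity of actions refers to this topology. Two subalgebras $N$ and $Q$ of $M$ are \emph{orthogonal} \cite{popa} if
$$
\tau(xq)=\tau(x)\tau(q)\quad\forall x\in N,\ q\in Q.
$$

A normal, unital, trace-preserving, completely positive map $\Phi$ on $M$ extends to a contraction $T_\Phi$ of $L^2(M)$. We call a sequence $(\Phi_n)$ of such maps a \emph{Haagerup sequence} if every $T_{\Phi_n}$ is compact and $T_{\Phi_n}\to1$ strongly. The algebra $M$ has the \emph{Haagerup property} if it admits a Haagerup sequence. This does not depend on the trace, and the same notion is obtained if ``unital and trace-preserving'' is relaxed to $\tau\circ\Phi_n\leq\tau$ \cite[Propositions 2.2 and 2.4]{jol02}. So it is the property considered in \cite{jol07}.

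A countable group $\Gamma$ has the \emph{Haagerup property} if there are normalized positive definite functions $\varphi_n\in c_0(\Gamma)$ tending to $1$ pointwise. In that case the multipliers $m_n:\lambda_s\mapsto\varphi_n(s)\lambda_s$ form a Haagerup sequence for the group von Neumann algebra $L(\Gamma)$ \cite{haa,choda}. Indeed, write $\varphi_n(s)=\langle\sigma(s)\xi,\xi\rangle$ with $\sigma$ a unitary representation. Then $m_n(x)=W^*(x\otimes1)W$ for the isometry $W\delta_t=\delta_t\otimes\sigma(t^{-1})\xi$, and $T_{m_n}$ is multiplication by $\varphi_n$ on $\ell^2(\Gamma)$.

If moreover $(\Phi_n)$ is a Haagerup sequence for $M$, then $(\Phi_n\otimes m_n)$ is one for $M\vt L(\Gamma)$, since $T_{\Phi_n\otimes m_n}=T_{\Phi_n}\otimes T_{m_n}$.

\subsection{Crossed products}

Let $\alpha$ be a trace-preserving action of a countable group $\Gamma$ on $M$. The crossed product $N=M\rtimes_\alpha\Gamma$ is generated by $M$ and a unitary representation $(u_s)_{s\in\Gamma}$, with
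$$
u_sxu_s^*=\alpha_s(x)\quad\text{and}\quad\tau(xu_s)=\delta_{s,1}\tau(x)\qquad\forall x\in M,\ s\in\Gamma.
$$
These relations determine $N$. More precisely, let $R$ be a von Neumann algebra with a trace, and suppose that a unital $*$-homomorphism $x\mapsto\hat x$ from $M$ to $R$ and a unitary representation $(w_s)$ in $R$ satisfy the same two relations. Then $xu_s\mapsto\hat xw_s$ extends to a normal, trace-preserving embedding of $N$ into $R$. This is the uniqueness of the GNS construction: the map is a trace-preserving $*$-homomorphism on the algebraic crossed product, so it induces a unitary between the $L^2$-spaces of the generated von Neumann algebras, and this unitary intertwines left multiplications.

\section{Actions of compact groups}

Only the image of the compact group in $\Aut(M,\tau)$ matters. We therefore prove the following form of the theorem, which also covers Corollary 3.4 of \cite{jol07}.

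\begin{thm}
Let $\alpha$ be an action of a countable group $\Gamma$ on $M$ whose range lies in a compact subgroup $G$ of $\Aut(M,\tau)$. If $M$ and $\Gamma$ have the Haagerup property, then so does $N=M\rtimes_\alpha\Gamma$.
\end{thm}

Equip the compact metrizable group $G$ with its Haar probability measure, let $\Gamma$ act on it by left translations, and set
$$
P=M\vt L(\Gamma),\qquad Q=L^\infty(G)\rtimes\Gamma.
$$
The canonical unitaries $v_s$ of $Q$ satisfy $(v_sfv_s^*)(g)=f(\alpha_s^{-1}g)$ for $f\in L^\infty(G)$. By Subsection 2.1, $P$ has the Haagerup property. Hence Theorem 3.1, and with it Theorem 1.1, is a consequence of the next two lemmas, in which $Q$ is identified with $1\otimes Q$.

\begin{lem}
There is a normal, trace-preserving embedding $\pi:N\to P\vt Q$ whose range is orthogonal to $Q$.
\end{lem}
\emph{Proof.} For $x\in M$, the bounded, $\|\cdot\|_2$-continuous function $\hat x(g)=g^{-1}(x)$ is an element of
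$$
L^\infty(G,M)=M\vt1\vt L^\infty(G)\subset P\vt Q,
$$
and $x\mapsto\hat x$ is a unital $*$-homomorphism. Put $w_s=1\otimes\lambda_s\otimes v_s$. Then
$$
(w_s\hat xw_s^*)(g)=\hat x(\alpha_s^{-1}g)=g^{-1}(\alpha_s(x))=\widehat{\alpha_s(x)}(g).
$$
Let $E_Q=\tau\otimes\id$ be the trace-preserving conditional expectation onto $Q$. Since $G$ preserves $\tau$, the function $\tau\circ\hat x$ is the constant $\tau(x)$, so that
$$
E_Q(\hat xw_s)=\tau(\lambda_s)\,(\tau\circ\hat x)\,v_s=\delta_{s,1}\tau(x)1.
$$
In particular both relations of Subsection 2.2 hold, and $\pi(xu_s)=\hat xw_s$ defines a normal, trace-preserving embedding. By normality, the last display gives $E_Q(\pi(y))=\tau(y)1$ for all $y\in N$. Thus $\tau(\pi(y)q)=\tau(y)\tau(q)$ for all $q\in Q$.
\hfill Q.E.D.

\begin{lem}
Let $P$ and $Q$ be any von Neumann algebras with traces, and let $N\subset P\vt Q$ be a unital von Neumann subalgebra orthogonal to $Q$. If $P$ has the Haagerup property, then so does $N$.
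\end{lem}
\emph{Proof.} Let $E_N$ be the trace-preserving conditional expectation onto $N$, and let $V:L^2(N)\to L^2(P)\otimes L^2(Q)$ be the inclusion, so that $V^*$ extends $E_N$. Given a Haagerup sequence $(\Phi_n)$ for $P$, set
$$
\Theta_n=E_N\circ(\Phi_n\otimes\id)|_N.
$$
These maps are normal, unital, trace-preserving and completely positive, and $T_{\Theta_n}=V^*(T_{\Phi_n}\otimes1)V$ tends strongly to $V^*V=1$.

It remains to see that $(T\otimes1)V$ is compact whenever $T$ is. By linearity and norm approximation, we may assume that $T=\langle\,\cdot\,,a\rangle b$ with $a,b$ unit vectors of $L^2(P)$. By the Gram--Schmidt process, choose orthonormal bases $(x_i)\subset N$ of $L^2(N)$ and $(q_j)\subset Q$ of $L^2(Q)$. The family $(x_iq_j^*)_{i,j}$ is orthonormal, because $N$ and $Q$ are orthogonal:
$$
\langle x_iq_j^*,x_kq_l^*\rangle=\tau(x_k^*x_i\,q_j^*q_l)=\tau(x_k^*x_i)\,\tau(q_j^*q_l)=\delta_{i,k}\delta_{j,l}.
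$$
Bessel's inequality now gives
$$
\sum_i\|(T\otimes1)Vx_i\|^2=\sum_{i,j}|\langle x_i,a\otimes q_j\rangle|^2=\sum_{i,j}|\langle x_iq_j^*,a\otimes1\rangle|^2\leq1.
$$
So $(T\otimes1)V$ is a Hilbert--Schmidt operator, hence compact.
\hfill Q.E.D.

\bigskip\noindent
\textbf{Remark.} If one starts from the Haagerup sequence $(\Phi_n\otimes m_n)$ of $M\vt L(\Gamma)$, then pairing with the elements $\pi(yu_t)$ shows that
$$
\Theta_n(xu_s)=\varphi_n(s)\Bigl(\int_G(g\circ\Phi_n\circ g^{-1})(x)\,dg\Bigr)u_s.
$$
These are the maps built in \cite{jol07}. The simplification lies in the verification of their properties, for which this formula is never needed.

\medskip\noindent
\textbf{Remark.} The argument also applies in the setting of \cite{fmp}, where $\tau$ is replaced on $M$ by a faithful normal $G$-invariant state $\nu$, and Haagerup sequences are defined with respect to $\nu$. We used the trace property on $P\vt Q$ for only two purposes: to permute elements of $Q$ cyclically under $\tau$, and to obtain $E_N$. The first is still allowed, since $Q$ lies in the centralizer of the product state. For the second, the modular group of $\nu$ commutes with $G$, so the modular group of the product state leaves $\pi(N)$ globally invariant. By Takesaki's theorem \cite{tak}, such a subalgebra is the range of a state-preserving normal conditional expectation.

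\section{Examples}

The basic examples are translation actions on homogeneous spaces.

\begin{cor}
Let $K$ be a closed subgroup of a compact metrizable group $G$. Let $\Gamma$ be a countable group with the Haagerup property, acting on $G/K$ through a homomorphism $\Gamma\to G$. Then $L^\infty(G/K)\rtimes\Gamma$ has the Haagerup property.
\end{cor}
\emph{Proof.} The conditional expectations onto an increasing, generating sequence of finite-dimensional subalgebras form a Haagerup sequence for $L^\infty(G/K)$. The action of $G$ is continuous and preserves the invariant probability measure, so Theorem 3.1 applies to the image of $G$.
\hfill Q.E.D.

\medskip
The crossed products in Theorems 1.2 to 1.5 of \cite{jol07} all have this form, with $G/K$ either the sphere $S^2$ or a profinite group. The statements made there about fullness and central sequences rest on separate arguments, which we do not revisit.

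\end{document}
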